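\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\R{\mathbf R}
\newcommand\ve[1]{\mathbf{#1}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\let\epsilon=\varepsilon
\DeclareMathOperator{\interior}{int}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Half-open identities by negating inequalities]
{Proving exact identities of half-open polyhedra by negating inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A theorem of K\"oppe and Verdoolaege removes the lower-dimensional terms
  from any linear identity of indicator functions of polyhedra, by making the
  remaining polyhedra half-open.  It is usually proved by following a point
  along a ray and deciding, for each polyhedron, whether the point lies inside
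  or outside.  We give a simpler proof, based on the fact that the rule for
  opening facets is preserved when an inequality is negated.  The whole
  identity then reduces to finding an interior point of one polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

Let $P_i\subseteq\R^d$, $i\in I_1\cup I_2$, be finitely many closed polyhedra,
not necessarily bounded, with $\dim P_i=d$ for $i\in I_1$ and $\dim P_i<d$ for
$i\in I_2$.  Writing $[P]$ for the \emph{indicator function} of a set~$P$,
suppose that
\begin{equation}
  \label{eq:source}
  \sum_{i\in I_1\cup I_2}\epsilon_i[P_i]=0
\end{equation}
with coefficients $\epsilon_i\in\R$.  Such identities come from triangulations
and from the signed decompositions in Barvinok's algorithm for counting
lattice points~\cite{Barvinok}.  There the lower-dimensional terms can far
outnumber the others, and one would like to dispose of them.  We begin by
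recalling how this has been done.

\subsection{Half-open decompositions}

K\"oppe and Verdoolaege \cite[Theorem~3]{KV} choose a generic vector~$\ve y$
and delete from each full-dimensional~$P_i$ the facets through which $\ve y$
points outward.  They prove that the resulting \emph{half-open}
polyhedra~$\tilde P_i$ satisfy~\eqref{eq:source} with the terms from~$I_2$
omitted.  This is the main theorem of their paper and the basis of their
primal Barvinok algorithm.  It refines the irrational decompositions of Beck
and Sottile~\cite{BS}, which are exact on lattice points.

The proof in~\cite{KV} restricts the closed and the half-open sums to a ray
$\bar{\ve x}+\lambda\ve y$, $\lambda\geq0$.  It shows that the half-open sum is
constant near $\lambda=0$, and then that the two sums agree for small
$\lambda>0$.

\subsection{Proofs by perturbation}
\label{s:perturbation}

Jochemko and Sanyal \cite[Section~3]{JS} give a short proof for dissections of
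a polytope, in which $\bar{\ve x}$ is moved towards a generic point.  The same
device is known in number theory.  Charollois, Dasgupta, and Greenberg
\cite[Section~1.1]{CDG}, who attribute the idea to Colmez, define the
indicator function of a half-open simplicial cone as a one-sided limit along a
ray; see also Yamamoto \cite[Section~5.3]{Yamamoto}.

Carried over to polyhedra, this gives the simplest earlier proof of the full
theorem that we know.  One evaluates~\eqref{eq:source} at
$\bar{\ve x}+\lambda\ve y$, after verifying that for small $\lambda>0$:
\begin{enumerate}[\rm(i)]
\item if $i\in I_1$ and $\bar{\ve x}\in\tilde P_i$,
  then $\bar{\ve x}+\lambda\ve y\in P_i$;
\item if $i\in I_1$ and $\bar{\ve x}\notin\tilde P_i$,
  then $\bar{\ve x}+\lambda\ve y\notin P_i$;
\item if $i\in I_2$, then $\bar{\ve x}+\lambda\ve y\notin P_i$.
\end{enumerate}
Each of (i) and~(ii) has a case for weak and a case for strict inequalities.
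For~(iii), one requires $\ve y$ to be generic for the lower-dimensional
polyhedra as well, and argues that the ray cannot run inside one of them.

\subsection{The contribution of this paper}

In Section~\ref{s:identities} we prove the theorem with a single verification
of type~(i), made for a single polyhedron.  Step~(ii) disappears because
violating an inequality means satisfying its negation, and the negation obeys
the same rule.  Step~(iii) disappears because we never
evaluate~\eqref{eq:source} on the ray; all we use about the lower-dimensional
polyhedra is that they have volume zero.  No limit is taken.  The perturbation
proof is itself short, so the gain over it lies in what has to be checked more
than in the number of lines.  In Section~\ref{s:rules} we show that the one
geometric fact that remains is also necessary, for any consistent way of
opening facets.

The ingredients are old.  The short step along~$\ve y$ is taken from the works
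above.  Negation plays the same role in the classical fact that half-open
boxes form a semiring of sets.  Cutting space into cells by half-spaces and
their complements is standard for hyperplane arrangements; see Varchenko and
Gelfand~\cite{VG} and, for half-open cells, Berline and Vergne~\cite{BV}.  Our
contribution is to use these cells to reduce an arbitrary signed identity to a
statement about one polyhedron.  The proofs below rely on none of the cited
results.

\section{Exact identities from a single half-open cell}

\subsection{Identities of indicator functions, or: One cell is enough}
\label{s:identities}

We state the theorem with real coefficients and with no condition on~$\ve y$
for $i\in I_2$.  The statement in~\cite{KV} is a special case.

\begin{theorem}[K\"oppe and Verdoolaege]
  \label{th:main}
  Assume~\eqref{eq:source}.  For $i\in I_1$, take any finite description
  \[
    P_i=\{\,\ve x\in\R^d:\ip{\ve b_{i,j}}{\ve x}\leq\beta_{i,j}
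    \text{ for all $j\in J_i$}\,\},
  \]
  and suppose that $\ve y\in\R^d$ is orthogonal to none of the~$\ve b_{i,j}$.
  Let $\tilde P_i$ be the solution set of the system
  \begin{equation}
    \label{eq:rule}
    \begin{aligned}
      \ip{\ve b_{i,j}}{\ve x}&\leq\beta_{i,j}
        &&\text{if $\ip{\ve b_{i,j}}{\ve y}<0$,}\\
      \ip{\ve b_{i,j}}{\ve x}&<\beta_{i,j}
        &&\text{if $\ip{\ve b_{i,j}}{\ve y}>0$}
    \end{aligned}
    \qquad(j\in J_i).
  \end{equation}
  Then the function $f=\sum_{i\in I_1}\epsilon_i[\tilde P_i]$ is identically
  zero.
\end{theorem}

\begin{proof}
  Outside the hyperplanes $\ip{\ve b_{i,j}}{\ve x}=\beta_{i,j}$ and the
  lower-dimensional~$P_i$, the function~$f$ equals the sum
  in~\eqref{eq:source}.  So $f=0$ outside a set of volume zero.

  Given $\bar{\ve x}\in\R^d$, collect the inequalities~\eqref{eq:rule} for all
  $i\in I_1$ and negate those that $\bar{\ve x}$ violates.  On the solution
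  set~$C$ of the new system, each original inequality has the same truth value
  as at~$\bar{\ve x}$, so $f$ has the constant value $f(\bar{\ve x})$ there.

  The negation of $\ip{\ve b}{\ve x}<\beta$ is
  $\ip{-\ve b}{\ve x}\leq-\beta$.  Hence in the new system, as
  in~\eqref{eq:rule}, the left side of every weak inequality strictly
  decreases along~$\ve y$.  A short step from~$\bar{\ve x}$ along~$\ve y$
  therefore makes the weak inequalities strict and preserves the strict ones.
  So $C$ has an interior point, hence positive volume, and $f(\bar{\ve x})=0$.
\end{proof}

We call $C$ the \emph{cell} of~$\bar{\ve x}$.

\begin{example}
  Cut the nonnegative quadrant $P_1\subseteq\R^2$ along its diagonal into
  $P_2=\{0\leq x_2\leq x_1\}$ and $P_3=\{0\leq x_1\leq x_2\}$, so that
  \[
    [P_1]-[P_2]-[P_3]+[P_2\cap P_3]=0.
  \]
  For $\ve y=(2,1)$, the only strict inequality is $x_1<x_2$
  in~$\tilde P_3$.  The origin violates it, and its negation is
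  $x_2\leq x_1$.  Thus the cell of the origin is the two-dimensional
  cone~$P_2$, on which $f=1-1-0=0$.  Had we left all inequalities weak, the
  cell would have been the diagonal ray, on which $[P_1]-[P_2]-[P_3]=-1$.
\end{example}

\begin{remark}
  It is noted in~\cite{KV} that the coefficients may be continuous functions
  $\epsilon_i\colon\R^d\to\R$.  The proof covers this case too.  On~$C$, the
  function~$f$ is the sum of those~$\epsilon_i$ for which
  $\bar{\ve x}\in\tilde P_i$.  This sum is continuous and vanishes almost
  everywhere on~$C$, so it vanishes on the closure of~$\interior C$.  That
  closure contains~$\bar{\ve x}$, since the step along~$\ve y$ can be
  arbitrarily short.
\end{remark}

\subsection{The rules that give exact identities}
\label{s:rules}

The proof of Theorem~\ref{th:main} is complete, and we now ask how much
of~\eqref{eq:rule} it needs.  The rule selects one closed side of each
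hyperplane, and builds every~$\tilde P_i$ from the selected half-spaces and
their complements.  The same argument tells us exactly which selections work.

\begin{theorem}
  \label{th:rules}
  Let $H_1,\dots,H_n\subseteq\R^d$ be closed half-spaces, and let $\mathcal A$
  be the family of all intersections of sets chosen among the~$H_k$ and their
  complements.  The following are equivalent.
  \begin{enumerate}[\rm(a)]
  \item If a linear combination of the functions $[A]$, $A\in\mathcal A$,
    vanishes outside a set of volume zero, then it vanishes everywhere.
  \item Every nonempty intersection of some of the~$H_k$ has an interior
    point.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume~(a), and let $D$ be an intersection of some of the~$H_k$ that has no
  interior point.  Then $D$ lies in the union of their bounding hyperplanes,
  so it has volume zero.  Applying~(a) to~$[D]$ gives $D=\emptyset$.

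  Assume~(b), let $f$ be a combination as in~(a), and fix
  $\bar{\ve x}\in\R^d$.  Let $D$ be the intersection of the~$H_k$ that
  contain~$\bar{\ve x}$, and let $U$ be the intersection of the complements of
  the others; an intersection of no sets is~$\R^d$.  Then $f$ has the constant
  value $f(\bar{\ve x})$ on $D\cap U$.  By~(b), there is a point
  $\ve w\in\interior D$.  For small $\lambda>0$, the point
  $\bar{\ve x}+\lambda(\ve w-\bar{\ve x})$ lies in~$\interior D$ and in the
  open set~$U$.  So $D\cap U$ has positive volume, and $f(\bar{\ve x})=0$.
\end{proof}

\begin{example}
  Let $\ve q$ be a point on none of the hyperplanes
  $\ip{\ve b_{i,j}}{\ve x}=\beta_{i,j}$, and select the closed side of each
  hyperplane that contains~$\ve q$.  Condition~(b) holds, with $\ve q$ as the
  interior point.  Hence the conclusion of Theorem~\ref{th:main} also holds if
  we make strict exactly those inequalities that $\ve q$ violates.  For a
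  dissection of a polytope, this is the form of the theorem used in~\cite{JS}.
\end{example}

\end{document}
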